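\documentclass[aps,prd,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Quantum tomography of $H\to ZZ,WW$ without subtraction of factorisable corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin density operators extracted from $H\to ZZ$ and $H\to WW$ angular distributions are not positive at next-to-leading order, and it has been concluded that higher orders must be subtracted from data. We show that no subtraction is needed for factorisable corrections. These include $\gamma^*$ exchange, arbitrary form factors, and the radiation of any number of photons in each decay. A finite set of Lorentz-invariant lepton moments is closed under this radiation. It determines a two-qutrit operator that is exactly positive semidefinite, with no effective analysing power, photon veto or assumption on the Higgs couplings. The only input is a set of universal kernels, which we obtain analytically at order $\alpha$. Of the non-factorisable terms in $H\to ZZ$, photon interference enters our moments suppressed by $\eta_\ell^2$, while higher partial waves cannot in general be removed using data alone.
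\end{abstract}

\maketitle

\section{Introduction}

At leading order (LO), the lepton angular distributions in $H\to ZZ$ and $H\to WW$ determine the spin state of the two bosons~\cite{Barr,ABCM,ABW}. Spin correlations in the first of these decays have now been studied by ATLAS and CMS~\cite{ATLAS,CMS}.

At next-to-leading order (NLO) the same procedure returns operators with negative eigenvalues~\cite{GPV,DG1,GKKN,GKN,AS}. Aguilar-Saavedra and Giardino~\cite{AG} found that an effective spin analysing power $\eta_\ell$~\cite{GKKN,DG2} and a photon veto do not cure the problem. They concluded that higher-order corrections have to be computed in the Standard Model (SM) and subtracted, as proposed in Ref.~\cite{AS}.

Del Gratta, Maltoni, Pagani and Pelliccioli~\cite{DMPP} later traced the large effect in $H\to ZZ$ to the coexistence of $Z^*$ and $\gamma^*$ exchange, for which there is no universal analyser. They found that the rank-two angular moments are numerically stable, and used them to bound the concurrence. Real radiation is a second obstacle. It shifts the rank-two moments too, and in $H\to WW$ it generates harmonics of higher rank~\cite{AG,DMPP}. It has been included in the collinear approximation~\cite{Bordone} in the description of Higgs decays by chirality-dependent form factors~\cite{PO}. In Drell--Yan production one can keep the LO angular decomposition by counting the photons in the boson momentum~\cite{Ebert,BornProj}. With two bosons, this would require knowing which of them emitted each photon.

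In this work we overcome both obstacles. We take as qutrit the $J=1$ wave of each lepton pair together with its photons, summed over chiralities. Instead of angles in reconstructed rest frames we use Lorentz tensors built from the lepton momenta. Radiation mixes a finite set of these tensors among themselves, to all orders and without a collinear approximation, and the mixing can be inverted. For every factorisable decay rate, as defined in section~\ref{sec:2}, this gives a physical density operator at each value of the two boson masses. For CP-conserving $H\to ZZ$ it is the least entangled state compatible with the data.

We then examine the non-factorisable terms, which are the only ones for which a subtraction may still be required. As a by-product, we show that the coefficients of $H\to WW$ described as parity-violating in Ref.~\cite{AG} are parity-even. All our results are analytical. The numerical illustrations are obtained by arithmetic from published coefficients.

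\section{$H\to V_1V_2$ covariant moments}
\label{sec:2}

We consider the final states $e^+e^-\mu^+\mu^-$ and $e^\pm\nu\mu^\mp\nu$ with massless leptons, and label the two pairs by flavour. In each pair $p,\bar p$ are the momenta of $\ell^-,\ell^+$, or of the charged lepton and the neutrino. We call $V_i$ the pair together with the photons it radiates, and write its momentum as $Q_i=m_iu_i$, with $u_i^2=1$. We define
\begin{equation}
\mu=m_1m_2\,,\qquad \gamma=u_1\cdot u_2=\frac{M_H^2-m_1^2-m_2^2}{2\mu}\,,\qquad h=\sqrt{\gamma^2-1}\,.
\end{equation}
The $Q_i$ are not assumed to be measured. The observed dilepton masses squared are $s_i=(p_i+\bar p_i)^2=z_im_i^2$, with $z_i\le1$.

We take the third axis along $\vec Q_1$ in the Higgs rest frame, and reach both $V_i$ rest frames by boosts along it. In the Cartesian basis $|1\rangle,|2\rangle,|3\rangle$, the vector and tensor polarisation operators are
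\begin{equation}
(J^k)_{ij}=-i\epsilon_{kij}\,,\qquad S^{ij}=\tfrac12\left(|i\rangle\langle j|+|j\rangle\langle i|\right)-\tfrac13\delta^{ij}\,.
\end{equation}
Chirality is conserved along each lepton line, and different chiralities do not interfere. Without radiation, a pair of given chirality has helicity $\chi=\pm1$ along the direction $\vec n$ of $\vec p$, so its angular momentum is $J\ge1$. Whatever diagrams produce it, its $J=1$ wave has the decay matrix
\begin{equation}
\Pi_\chi(\vec n)=3\,|\chi,\vec n\rangle\langle\chi,\vec n|=1+\tfrac32\chi\,n^iJ^i-\tfrac32\,n^in^jS^{ij}\,.
\label{ec:Pi}
\end{equation}

We call the decay rate \emph{factorisable} if, for each direction of $\vec Q_1$, it has the form
\begin{equation}
d\Gamma=dm_1^2\,dm_2^2\sum_{\chi_1,\chi_2}\Tr\left[R^{\chi_1\chi_2}(m_1,m_2)\;dD_1^{\chi_1}\otimes dD_2^{\chi_2}\right]\,,
\label{ec:fact}
\end{equation}
with the following properties.
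\begin{itemize}
\item The $R^{\chi_1\chi_2}$ are arbitrary positive semidefinite operators on the three states allowed in a scalar decay,
\begin{equation}
|L\rangle=|33\rangle\,,\qquad |T_+\rangle=\frac{|11\rangle+|22\rangle}{\sqrt2}\,,\qquad |T_-\rangle=\frac{|12\rangle-|21\rangle}{\sqrt2}\,.
\label{ec:basis}
\end{equation}
In terms of $J^3$ eigenstates, $|L\rangle=|00\rangle$, $|T_+\rangle=-(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ and $|T_-\rangle\propto|{+-}\rangle-|{-+}\rangle$.
\item The decay matrix $dD^\chi(p,\bar p)$ is inclusive in photons, Lorentz covariant, and normalised to $\int dD^\chi=1$.
\item For a neutral pair, $dD^{-\chi}$ is obtained from $dD^\chi$ by exchanging $p\leftrightarrow\bar p$, and also by reversing the three-momenta. These are the C and P symmetries of QED. For a charged pair only one value of $\chi$ occurs.
\end{itemize}
Nothing relates the different $R^{\chi_1\chi_2}$ to each other. They therefore accommodate the coherent sum of $ZZ$, $Z\gamma^*$ and $\gamma^*\gamma^*$ amplitudes, self-energy and vertex corrections, contact couplings to the lepton currents, and the $J_1=J_2=1$ part of any other diagram. The mass spectrum $N$ and the spin density operator $\rho$ are
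\begin{equation}
N=\sum_{\chi_1,\chi_2}\Tr R^{\chi_1\chi_2}\,,\qquad \rho=\frac1N\sum_{\chi_1,\chi_2}R^{\chi_1\chi_2}\ge0\,.
\label{ec:rho}
\end{equation}
Covariance of $dD^\chi$ requires a Lorentz-invariant definition of dressed leptons. For definiteness, we merge a photon $k$ with a charged lepton $p$ when $2p\cdot k<y\,(p+\bar p+k)^2$, with $y\ll1$. If two leptons qualify, we choose the one with the smaller $p\cdot k$.

For each pair let $q=p+\bar p$ and $d=p-\bar p$. We write $\{ab\}^{\mu\nu}=\frac12(a^\mu b^\nu+a^\nu b^\mu)-\frac14g^{\mu\nu}a\cdot b$, and introduce the complex vector $\vec F=q^0\vec d-d^0\vec q-i\,\vec q\times\vec d$. This is the self-dual part of $q\wedge d$, on which Lorentz transformations act as complex rotations. The lepton tensors $G_a$ that we use, and the spin operators $O_a$ that they measure, are
\begin{align}
G_0&=1\,, & O_0&=1\,,\notag\\
G_U&=\{qq\}\,, & O_U&=m^2\{uu\}\,,\notag\\
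G_J&=4\{qd\}\,, & O_J&=2\chi m^2\{uJ\}\,,\notag\\
G_S&=\tfrac53\{qq\}-5\{dd\}\,, & O_S&=m^2S^{\mu\nu}\,,\notag\\
G_F&=-5\left(F^iF^j-\tfrac13\delta^{ij}\vec F\cdot\vec F\right)\,, & O_F&=m^4S^{ij}\,.
\label{ec:G}
\end{align}
The $O_a$ are written in the $V$ rest frame, where $J^\mu$ and $S^{\mu\nu}$ are purely spatial, and each is boosted in the same way as $G_a$.

We will need two averages over the orientation of a decay. If $\vec a$, $\vec b$ and the unit vector $\vec\nu$ rotate rigidly with the decay products,
\begin{align}
\langle a^i\,\Pi_\chi(\vec\nu)\rangle&=\tfrac12\chi\,(\vec a\cdot\vec\nu)\,J^i\,,\notag\\
\langle\tfrac12(a^ib^j+a^jb^i)\,\Pi_\chi(\vec\nu)\rangle&=\tfrac13\,\vec a\cdot\vec b\;\delta^{ij}-\tfrac3{10}\left[(\vec a\cdot\vec\nu)(\vec b\cdot\vec\nu)-\tfrac13\,\vec a\cdot\vec b\right]S^{ij}\,.
\label{ec:av}
\end{align}
They follow by averaging first around $\vec\nu$, and then using $\langle\nu^i\nu^j\rangle=\delta^{ij}/3$ and $\langle\nu^i\nu^j\nu^k\nu^l\rangle S^{kl}=2S^{ij}/15$. At LO one has $q=mu$, $d=m(0,\vec n)$ and $\vec F=m^2\vec n$, and (\ref{ec:av}) gives $\int G_a\,dD^\chi=O_a$.

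With radiation, consider $\int G_a\,\delta(z-q^2/m^2)\,dD^\chi$ in the $V$ rest frame. It is a $3\times3$ matrix with tensor indices, covariant under rotations. The $3\times3$ matrices contain spins 0, 1 and 2 once each. A symmetric traceless Lorentz tensor also contains spins 0, 1 and 2 once each, and $G_F$ contains only spin 2. By Schur's lemma,
\begin{equation}
\int G_a\;\delta(z-q^2/m^2)\;dD^\chi=\sum_bK_{ab}(z)\,O_b\,,
\label{ec:K}
\end{equation}
where the matrix $K$ has the diagonal blocks $\{0\}$, $\{U,J,S\}$ and $\{F\}$. Both sides transform alike, so (\ref{ec:K}) holds in every frame. The kernel $K$ is a property of the decay alone. It may also depend on $m$, which we leave implicit.

For a neutral pair, $G_0$, $G_U$, $G_S$ and $G_F$ are even under $p\leftrightarrow\bar p$. By C invariance their averages are the same for both chiralities. By P invariance, a term $\{uJ\}$ in those averages would change sign with $\chi$, so it is absent. The index $J$ can thus be dropped, and the remaining kernel does not depend on $\chi$.

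We now contract the tensors of the two pairs and define the weighted mass spectra
\begin{equation}
M_{ab}(s_1,s_2)=\int d\Gamma\;\delta(s_1-q_1^2)\,\delta(s_2-q_2^2)\;G_a^{(1)}\cdot G_b^{(2)}\,,
\label{ec:M}
\end{equation}
with $a,b$ in the same block and no complex conjugation. The weights are Lorentz-invariant polynomials in the four lepton momenta. There are six spectra for $ZZ$ and eleven for $WW$. Inserting (\ref{ec:K}) in (\ref{ec:fact}) and summing over chiralities gives
\begin{equation}
M=\mathcal K_1\mathcal K_2\,B\,,\qquad B_{ab}(m_1^2,m_2^2)=N\,\Tr\left[\rho\;O_a^{(1)}\cdot O_b^{(2)}\right]\,,
\label{ec:closure}
\end{equation}
where
\begin{equation}
(\mathcal K_1B)_{ab}(s_1,s_2)=\sum_c\int_0^1\frac{dz}z\,K_{ac}(z)\,B_{cb}(s_1/z,s_2)\,,
\end{equation}
and $\mathcal K_2$ acts likewise on the second index and argument. Equation~(\ref{ec:closure}) is exact, although the distributions in the dilepton rest frames may contain harmonics of any rank.

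Since $\mathcal K_i=1+O(\alpha)$, the relation can be inverted at any order in $\alpha$,
\begin{equation}
B=\sum_{j,l\ge0}(1-\mathcal K_1)^j\,(1-\mathcal K_2)^l\,M\,.
\label{ec:inv}
\end{equation}
The series converges for integrable spectra if $\sup_m\int dz\,\|K(z)-\delta(1-z)\|<1$, because this quantity bounds the $L^1$ operator norm of $1-\mathcal K_i$. The value of $B$ at given masses involves $M$ only at equal or larger masses. Lower cuts on the dilepton masses, such as those that remove the photon pole, are therefore harmless.

\section{Physical density operators}
\label{sec:3}

To obtain the state from $B$ we define, with $r,r'$ summed over the transverse axes 1 and 2,
\begin{equation}
X_0=\langle S^{33}\otimes S^{33}\rangle\,,\qquad X_1=\langle S^{3r}\otimes S^{3r}\rangle\,,\qquad X_2=\langle S^{rr'}\otimes S^{rr'}\rangle-\tfrac12X_0\,.
\end{equation}
Let $f_L=\rho_{LL}$. Acting with these operators on the states (\ref{ec:basis}) gives
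\begin{equation}
\langle S^{33}\otimes1\rangle=f_L-\tfrac13\,,\quad X_0=\tfrac13f_L+\tfrac19\,,\quad X_1=\tfrac1{\sqrt2}\re\rho_{LT_+}\,,\quad X_2=\rho_{T_+T_+}-\rho_{T_-T_-}\,.
\label{ec:X}
\end{equation}
The two rest frames share their transverse axes. Their longitudinal axes satisfy $e_3^{(1)}\cdot e_3^{(2)}=-\gamma$ and $e_3^{(1)}\cdot u_2=h$. On $O_F$, the boost between the frames acts as a rotation about the third axis by an imaginary angle $\psi$ with $\cos\psi=\gamma$. The terms in $\sin\psi$ and $\sin2\psi$ are imaginary. Hence $B_{00}=N$ and
\begin{align}
B_{SU}&=N\mu^2h^2\left(f_L-\tfrac13\right)\,,\notag\\
B_{SS}&=N\mu^2\left[\left(\gamma^2+\tfrac12\right)X_0+2\gamma X_1+X_2\right]\,,\notag\\
\re B_{FF}&=N\mu^4\left[\tfrac32X_0+2\gamma X_1+(2\gamma^2-1)X_2\right]\,.
\end{align}
Except on the boundary of phase space $h=0$, these equations have the unique solution
\begin{align}
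f_L&=\frac13+\frac{B_{SU}}{N\mu^2h^2}\,,\qquad X_2=\frac{X_0}2+\frac{\re B_{FF}-\mu^2B_{SS}}{2N\mu^4h^2}\,,\notag\\
X_1&=\frac1{2\gamma}\left[\frac{B_{SS}}{N\mu^2}-\left(\gamma^2+\tfrac12\right)X_0-X_2\right]\,,
\label{ec:sol}
\end{align}
with $X_0$ given by (\ref{ec:X}). In the basis $(L,T_+,T_-)$, the reconstructed operator is
\begin{equation}
\bar\rho=\begin{pmatrix}f_L&\sqrt2X_1&0\\ \sqrt2X_1&\frac12(1-f_L+X_2)&0\\ 0&0&\frac12(1-f_L-X_2)\end{pmatrix}\,.
\label{ec:rhobar}
\end{equation}

Our main result is the following. \emph{For every factorisable decay rate, the operator obtained from the four-lepton distribution through (\ref{ec:M}), (\ref{ec:inv}), (\ref{ec:sol}) and (\ref{ec:rhobar}) equals}
\begin{equation}
\bar\rho=\tfrac14\left(\rho+\rho^*+Y\rho Y+Y\rho^*Y\right)\,,\qquad Y=\operatorname{diag}(1,-1,1)^{\otimes2}\,.
\label{ec:twirl}
\end{equation}
\emph{In particular, it has unit trace and is positive semidefinite.}

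To prove it, note that $Y$ fixes $|L\rangle$ and $|T_+\rangle$ and reverses $|T_-\rangle$. The right-hand side of (\ref{ec:twirl}) thus keeps only the diagonal of $\rho$ and $\re\rho_{LT_+}$. By (\ref{ec:X}), these are the entries of (\ref{ec:rhobar}). Each of the four terms is positive by (\ref{ec:rho}), which completes the proof.

Averages of $\bar\rho$ over the masses with non-negative weights are physical as well. At LO in the SM, $\bar\rho=\rho$. If the $R^{\chi_1\chi_2}$ are truncated at NLO, or only the $O(\alpha)$ kernel is used, positivity holds up to the omitted $O(\alpha^2)$ terms.

Equation~(\ref{ec:twirl}) also controls the entanglement, by a standard symmetrisation argument~\cite{VW}. Let $E$ be any convex entanglement measure that is invariant under local unitaries and complex conjugation, such as the concurrence or the negativity. Then
\begin{equation}
E(\rho)\ge E(\bar\rho)\,.
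\label{ec:E}
\end{equation}
No better bound follows from $f_L$, $X_1$ and $X_2$, since $\bar\rho$ itself has these values. In the basis of $J^3$ eigenstates, the off-diagonal entries of $\bar\rho$ are $-X_1$, $-X_1$ and $X_2/2$. Each gives a pair of opposite eigenvalues of the partial transpose, so the negativity~\cite{Vidal} is
\begin{equation}
\mathcal N(\bar\rho)=2|X_1|+\tfrac12|X_2|\,.
\end{equation}

Published calculations provide the usual coefficients $A^{1,2}_{LM}$ and $C_{L_1M_1L_2M_2}$~\cite{AG}, and not the spectra (\ref{ec:M}). Without resolved radiation they are related to our parameters by
\begin{equation}
f_L=\tfrac13(1-\sqrt2A)\,,\qquad X_1=-\tfrac13C_{212-1}\,,\qquad X_2=\tfrac23C_{222-2}\,,
\label{ec:AC}
\end{equation}
where $A=(A^1_{20}+A^2_{20})/2$. Table~\ref{tab:num} shows the resulting operators. In the rows with resolved photons the radiation has not been unfolded, so they illustrate (\ref{ec:rhobar}) but do not test (\ref{ec:inv}).

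\begin{table}[htb]
\begin{center}
\begin{tabular}{llccccccc}
& & $f_L$ & $X_1$ & $X_2$ & $\lambda_2$ & $\lambda_3$ & $\mathcal N$ & $\lambda_\text{min}$ (standard)\\
\hline
$ZZ$ & LO & 0.612 & 0.313 & 0.387 & 0.043 & 0.000 & 0.82 & \\
& NLO, inclusive & 0.593 & 0.313 & 0.382 & 0.040 & 0.012 & 0.82 & $\le-0.065$\\
& NLO, photon veto & 0.606 & 0.313 & 0.385 & 0.043 & 0.005 & 0.82 & $\le-0.056$\\
& Virtual, $m_2=10$ GeV & 0.875 & 0.218 & 0.125 & 0.014 & 0.000 & 0.50 & $<0$\\
$WW$ & LO & 0.605 & 0.315 & 0.391 & 0.041 & 0.002 & 0.83 & \\
& NLO, inclusive & 0.592 & 0.317 & 0.396 & 0.039 & 0.006 & 0.83 & $-0.0128$\\
& NLO, photon veto & 0.598 & 0.317 & 0.398 & 0.040 & 0.002 & 0.83 & $-0.0056$
\end{tabular}
\end{center}
\caption{The operator $\bar\rho$ from the coefficients of Ref.~\cite{AG} and, in the fourth row, from Table IV of Ref.~\cite{DMPP} with the squared one-loop amplitude included. Here $\lambda_2$ is the smaller eigenvalue of the $(L,T_+)$ block and $\lambda_3=\bar\rho_{T_-T_-}$. The exact LO value of $\lambda_3$ is zero, so the entry 0.002 indicates the Monte Carlo noise of the input. The last column refers to standard tomography.}
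\label{tab:num}
\end{table}

\subsection{$H\to ZZ$}

The failure of standard tomography found in Ref.~\cite{AG} extends to all values of the two analysing powers. In that method $C_{1M1-M}=\xi\,c_{1M1-M}$, where the $c$ are the angular coefficients and $\xi=1/(2\pi\eta_1\eta_2)$. The expectation values of the standard operator in $|T_-\rangle$ and in $(|{+0}\rangle+|{0+}\rangle)/\sqrt2$ are
\begin{align}
w_1&=\tfrac19\left(1+\sqrt2A+\tfrac12C_{2020}\right)-\tfrac13C_{222-2}-\tfrac16\xi\,c_{1010}\,,\notag\\
w_2&=\tfrac19\left(1-\tfrac1{\sqrt2}A-C_{2020}\right)-\tfrac16C_{212-1}-\tfrac16\xi\,c_{111-1}\,.
\end{align}
With a photon veto, the central values of Ref.~\cite{AG} give $w_1=-0.094+0.010\,\xi/6$ and $w_2=0.156-0.056\,\xi/6$. Then $\lambda_\text{min}\le(56w_1+10w_2)/66=-0.056$ for every $\xi$. The inclusive values give $-0.065$ in the same way. This complements the test at fixed virtuality in Ref.~\cite{DMPP}.

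By contrast, $\bar\rho$ is positive semidefinite in all the $ZZ$ rows of Table~\ref{tab:num}, within the precision of the input. The fourth row has no resolved photons and a large $\gamma^*$ contribution, and is a direct application of (\ref{ec:twirl}).

If CP is conserved, the symmetrisation in (\ref{ec:twirl}) is the least that the data allow. The state $|T_-\rangle$ is produced only by the CP-odd structure $\epsilon^{\mu\nu\rho\sigma}Q_{1\rho}Q_{2\sigma}$, so in this case $\bar\rho=(\rho+\rho^*)/2$. The decay matrices (\ref{ec:Pi}) and (\ref{ec:real}) satisfy $dD^{-\chi}=(dD^\chi)^*$. With them, the replacement
\begin{equation}
R^{\chi_1\chi_2}\to\tfrac12\left[R^{\chi_1\chi_2}+(R^{-\chi_1,-\chi_2})^*\right]
\end{equation}
leaves the rate (\ref{ec:fact}) unchanged and turns $\rho$ into $\bar\rho$. Thus $\bar\rho$ is compatible with the entire lepton distribution, and the rank-one moments cannot improve the bound (\ref{ec:E}).

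\subsection{$H\to WW$}

Here there is a single chirality configuration, so radiation is the only factorisable effect that can spoil standard tomography. It is removed by (\ref{ec:inv}) with the full $\{U,J,S\}$ block. The harmonics of rank higher than two that it induces in the dilepton frames need no separate treatment. Table~\ref{tab:num} shows that the published NLO coefficients give a positive $\bar\rho$ even before unfolding, although with a veto $\lambda_3$ is at the level of the noise.

\section{Radiation kernels}
\label{sec:4}

We now compute $K$ at order $\alpha$. For one resolved photon, we write $p=\frac m2x(1,\vec n)$ and $\bar p=\frac m2\bar x(1,\vec{\bar n})$ in the $V$ rest frame, with $1-\bar x=(1-z)t$ and $1-x=(1-z)(1-t)$. The decay matrix is
\begin{equation}
dD^\chi=\frac\alpha{2\pi}\,\frac{g(t)\,dz\,dt}{(1-z)\,t(1-t)}\left[x^2\,\Pi_\chi(\vec n)+\bar x^2\,\Pi_\chi(-\vec{\bar n})\right]d\omega\,,
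\label{ec:real}
\end{equation}
where $d\omega$ is the normalised measure on orientations. For a neutral pair $g=1$, and (\ref{ec:real}) is the known decomposition of single emission into two Born-like terms, one for each photon helicity~\cite{BKJ,Kleiss}. For a charged pair we define the factorisable radiation as that of a $W$ of mass $m$. Its amplitudes are the neutral ones times $\bar p\cdot k/Q\cdot k$~\cite{GHL}, so $g=(1-t)^2$.

Let
\begin{equation}
\kappa=(1-z)^2t(1-t)\,,\qquad \Sigma=x^2+\bar x^2=1+z^2-2\kappa\,,\qquad \Delta=x^2-\bar x^2=(1-z^2)(2t-1)\,.
\end{equation}
Then $x\bar x=z+\kappa$ and $x\bar x\,\vec n\cdot\vec{\bar n}=\kappa-z$. Applying (\ref{ec:av}) to the bracket in (\ref{ec:real}), the orientation averages are
\begin{align}
4\{pp\}&\to\tfrac43x^2\Sigma\,O_U+\left[\tfrac12x^2\Sigma-\kappa(z+\kappa)\right]O_J-\tfrac15(x^2\Sigma-6z\kappa)\,O_S\,,\notag\\
4\{\bar p\bar p\}&\to\tfrac43\bar x^2\Sigma\,O_U-\left[\tfrac12\bar x^2\Sigma-\kappa(z+\kappa)\right]O_J-\tfrac15(\bar x^2\Sigma-6z\kappa)\,O_S\,,\notag\\
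4\{p\bar p\}&\to\tfrac23(z+2\kappa)\Sigma\,O_U+\tfrac12\kappa\Delta\,O_J+\tfrac15(z-\kappa)\Sigma\,O_S\,.
\end{align}
We have $G_U=\{pp\}+\{\bar p\bar p\}+2\{p\bar p\}$, $G_J=4(\{pp\}-\{\bar p\bar p\})$ and $G_S=-\frac{10}3(\{pp\}+\{\bar p\bar p\}-4\{p\bar p\})$. Therefore $G_a\to\sum_b\mathcal A_{ab}O_b$, where in the $\{U,J,S\}$ block
\begin{equation}
\mathcal A=\begin{pmatrix}
\frac13(1+z+z^2)\Sigma & \frac18(1+z^2)\Delta & -\frac1{20}(1-z)^2\Sigma+\frac35z\kappa\\[1mm]
\frac43\Delta\Sigma & \frac12(1+z^2)^2-2(1+z+z^2)\kappa & -\frac15\Delta\Sigma\\[1mm]
-\frac{10}9\left[(1-z)^2-6\kappa\right]\Sigma & -\frac5{12}(1+z^2-6\kappa)\Delta & \frac16(1+4z+z^2-6\kappa)\Sigma-2z\kappa
\end{pmatrix}.
\label{ec:A}
\end{equation}
For the scalar block, $\mathcal A_{00}=\Sigma$. For the last block, $\vec F=\frac12m^2x\bar x\,(\vec n-\vec{\bar n}+i\,\vec n\times\vec{\bar n})$ satisfies $\vec F\cdot\vec n=-\vec F\cdot\vec{\bar n}=zm^2$ and $\vec F\cdot\vec F=z^2m^4$. Equation~(\ref{ec:av}) then gives $\mathcal A_{FF}=z^2\Sigma$.

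Virtual and merged photons contribute at $z=1$ with the LO spin structure, up to terms of order $\alpha y\ln y$. Their weight is fixed by the normalisation of $dD^\chi$. Neglecting such terms,
\begin{equation}
K(z)=\left[1-\int dz'\,k_{00}(z')\right]\delta(1-z)+k(z)\,,\qquad k(z)=\frac\alpha{2\pi(1-z)}\int_{t_0}^{t_1}\frac{g(t)\,dt}{t(1-t)}\;\mathcal A\,.
\label{ec:k}
\end{equation}
Here $t_0=y/(1-z)$, the upper limit is $t_1=1-t_0$ for a neutral pair and $t_1=1$ for a charged one, and $k=0$ if $t_0>t_1$. For a neutral pair the entries containing $\Delta$ integrate to zero, as anticipated. The entries needed for $H\to ZZ$ are, for $z<1-2y$,
\begin{align}
k_{00}&=\frac\alpha\pi\left[\frac{1+z^2}{1-z}\ln\frac{1-z-y}y-(1-z)\right]\,, & k_{FF}&=z^2k_{00}\,,\notag\\
k_{UU}&=\frac{1+z+z^2}3\,k_{00}\,, & k_{US}&=-\frac{(1-z)^2}{20}\,k_{00}+\frac{3\alpha}{10\pi}z(1-z)\,,\notag\\
k_{SU}&=-\frac{10}9(1-z)^2k_{00}+\frac{20\alpha}{9\pi}(1-z^3)\,, & k_{SS}&=\frac{1+4z+z^2}6\left[k_{00}-\frac{2\alpha}\pi(1-z)\right]\,.
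\end{align}
As a check, the matrix multiplying $k_{00}$ in the $\{U,S\}$ block has eigenvalues $(1+z^2)/2$ and $z$. These are the factors acquired by $\{pp\}+\{\bar p\bar p\}$ and by $\{p\bar p\}$ when collinear emission rescales either lepton momentum by $z$.

For a charged pair the entries with $\Delta$ survive. In particular,
\begin{equation}
k_{JU}=-\frac{2\alpha}{3\pi}(1+z)(1+z^2)\ln\frac1y+\dots\,,
\end{equation}
where the omitted terms are finite as $y\to0$. An unpolarised $W$ thus appears to have a vector polarisation, because the charged lepton radiates and the neutrino does not. This does not depend on $\chi$, and would also happen with parity-conserving couplings.

This bears on the non-zero real coefficients $a^{1,2}_{10}$, $c_{1M2-M}$ and $c_{2M1-M}$ reported in Ref.~\cite{AG}. They are averages of functions of $\theta_1$, $\theta_2$ and $\cos(\phi_1-\phi_2)$, which depend only on scalar products of lepton momenta. They are therefore parity-even. They are odd under the exchange $\ell\leftrightarrow\nu$ in both pairs, which is a symmetry of the LO distribution that radiation breaks. Observing them would not by itself establish parity violation.

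\section{Subtraction of non-factorisable terms}
\label{sec:5}

In $H\to ZZ$ at NLO, two contributions lie outside (\ref{ec:fact}), apart from the merging of a photon with the wrong pair, whose effect vanishes as $y\to0$.

The first is the real and virtual photon interference between the electron and muon lines. Let $I^{\chi_1\chi_2}$ be its contribution to one of the six spectra (\ref{ec:M}), with the $Z$ couplings $g_\chi$ removed. Each line has exactly one photon vertex in this interference. Charge conjugation of one line reverses its chirality, exchanges $p\leftrightarrow\bar p$ and changes the sign of that vertex. Our weights are even under the exchange, so $I^{\chi_1\chi_2}=\chi_1\chi_2I^{++}$ and
\begin{equation}
\sum_{\chi_1,\chi_2}|g_{\chi_1}|^2|g_{\chi_2}|^2\,I^{\chi_1\chi_2}=\eta_\ell^2\left(|g_+|^2+|g_-|^2\right)^2I^{++}\,.
\end{equation}
This $O(\alpha)$ term is therefore further suppressed by $\eta_\ell^2<0.05$.

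The second consists of the partial waves with $J_1\ge2$ or $J_2\ge2$ in weak box and pentagon diagrams. No method based on data alone can be exact for arbitrary terms of this type. To see this, take one chirality configuration without radiation, and a state $|\Psi\rangle=a_L|L\rangle+a_T|T_+\rangle$ with real coefficients. Multiply its decay amplitude by
\begin{equation}
\exp\left[i\varepsilon\,n^3\left(n^1n'^2-n^2n'^1\right)\right]\,,
\end{equation}
where $n^i$ and $n'^i$ are the components of the lepton directions in the first and second pair. This phase respects rotational invariance and changes no distribution. It adds higher partial waves of order $\varepsilon$. The $J=1$ projection of multiplication by a function $v(\vec n)$ is the operator $\langle v\,\Pi_\chi\rangle$. By (\ref{ec:av}), the $J_1=J_2=1$ component therefore changes at first order by
\begin{equation}
\delta|\Psi\rangle=-\frac{i\varepsilon\chi_2}{10}\left(S^{31}\otimes J^2-S^{32}\otimes J^1\right)|\Psi\rangle=\frac{\varepsilon\chi_2}{10\sqrt2}\left(a_L|T_+\rangle-a_T|L\rangle\right)\,.
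\end{equation}
Hence $\delta f_L=-\varepsilon\chi_2X_1/5$. Two amplitudes with identical distributions have spin-one states that differ at order $\varepsilon$. For these terms theoretical input is unavoidable, and the conclusion of Ref.~\cite{AG} stands.

We have not computed these higher waves, but there is evidence that they are small in the SM. Without radiation, (\ref{ec:X}) and CP invariance imply $A^1_{20}=A^2_{20}$, $C_{2020}=1-A/\sqrt2$ and $C_{222-2}=1+A/\sqrt2$, where we used $X_0=\frac29C_{2020}$. Reference~\cite{DMPP} observed numerically that the virtual corrections preserve these three relations, and found no significant higher harmonics.

Positivity can also be made stable against the remainder. If CP invariance is imposed by setting $X_2=1-f_L$, the operator $\bar\rho$ reduces to its $(L,T_+)$ block. Integrated over masses, this block has smallest eigenvalue 0.043 at LO. It stays positive under any correction, factorisable or not, whose operator norm is below that value. Standard tomography has no such margin, because its LO operator has seven zero eigenvalues.

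For $H\to WW$, the remainder contains the higher partial waves and the difference between the complete photonic corrections and those of section~\ref{sec:4}. It has no collinear logarithm, since (\ref{ec:real}) reproduces the collinear limit, but it is not suppressed by $\eta_\ell^2$.

\section{Discussion}

Two mechanisms have been identified behind the unphysical density operators at NLO: $\gamma^*$ exchange and final-state radiation. We have shown that neither requires subtracting a SM prediction. The first drops out of moments that are even under the exchange of the leptons in a pair, in line with the observations of Ref.~\cite{DMPP}. The second acts on the covariant moments (\ref{ec:M}) through an invertible kernel that does not depend on the Higgs amplitude. The resulting operator (\ref{ec:rhobar}) remains physical for non-standard couplings of any size, whereas a SM subtraction presupposes that their effect on the corrections is small~\cite{AS}.

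The result has three limitations. It is exact for factorisable corrections, and not for the complete NLO rate. It gives the symmetrised state (\ref{ec:twirl}), which is optimal for CP-conserving $H\to ZZ$ but does not use all the information available in $H\to WW$. Finally, like the parton-level analyses with which we compare, it assumes full angular acceptance and, for $H\to WW$, known neutrino momenta. The statistical precision of the covariant moments, and the size of the non-factorisable terms in them, remain to be determined with a full simulation.

\end{document}
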